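\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\def\<{\langle}
\def\>{\rangle}
\newcommand{\bG}{\mathbf G}
\newcommand{\bH}{\mathbf H}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\CB}{\mathcal B}
\newcommand{\CI}{\mathcal I}
\newcommand{\CK}{\mathcal K}
\newcommand{\CS}{\mathcal S}
\newcommand{\CT}{\mathcal T}
\newcommand{\fI}{\mathfrak I}
\newcommand{\tW}{\widetilde W}
\DeclareMathOperator{\Adm}{Adm}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Sp}{Sp}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

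\begin{document}

\title[Dimension of $X(\mu,b)$ without regularity]{Dimension of the affine Deligne--Lusztig variety $X(\mu,b)$ without regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Affine Deligne--Lusztig variety, admissible set, dimension formula, supersingular locus}

\begin{abstract}
We study the dimension of the union $X(\mu,b)$ of affine Deligne--Lusztig varieties in the affine flag variety of a split reductive group. The formula of He and Yu is known for regular $\mu$ and for $b$ far enough below $\mu$. We replace regularity by a condition at one or two simple roots of each simple factor, and we shrink the required gap between $\mu$ and $b$. Outside types $C_n$ and $F_4$ we show that the new gap cannot be reduced. We then treat the basic class for the minuscule coweights of $\GL_n$ and $\GSp_{2g}$, where that formula fails. In particular, the supersingular locus of the Siegel modular variety with Iwahori level structure has dimension $g(g-1)/2$ for every odd $g$, the case left open by G\"ortz and Yu.
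\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
Let $\bG$ be a split connected reductive group over a nonarchimedean local field $F$. Write $\breve F$ for the completed maximal unramified extension, $\sigma$ for its Frobenius, and $I$ for the standard Iwahori subgroup of $\breve G=\bG(\breve F)$. For $b\in\breve G$, an element $w$ of the Iwahori--Weyl group $\tW$ and a dominant coweight $\mu$, put
\[
X_w(b)=\{xI\in\breve G/I: x^{-1}b\sigma(x)\in IwI\},\qquad X(\mu,b)=\bigcup_{w\in\Adm(\mu)}X_w(b).
\]
For minuscule $\mu$, the varieties $X(\mu,b)$ describe the reduced loci of Rapoport--Zink spaces with Iwahori level structure.

The analogue of $X(\mu,b)$ at hyperspecial level has dimension
\[
d_\mu(b)=\<\rho,\mu-\nu([b])\>-\tfrac12\df(b).
\]
At Iwahori level there is no such general answer. He and Yu \cite{HY21} proved that
\begin{equation}\label{HY}
\dim X(\mu,b)=d_\mu(b)+\tfrac12\big(\ell(w_0)-\ell_R(w_0)\big)
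\end{equation}
if $\mu$ is superregular and $\mu\ge\nu([b])+2\rho^\vee$. Here $\ell_R$ is the reflection length.

In \cite{Sad23}, Sadhukhan weakened the superregularity hypotheses in three results: the formula for generic Newton points, the description of Bruhat covers in $\tW$, and \eqref{HY}. The first two problems have since been solved with no regularity assumption by Schremmer \cite{Sch22,Sch24}; see also \cite{HN21}. For \eqref{HY}, the best results we know of require one of the following:
\begin{itemize}
\item $\mu$ is regular and $\mu\ge\nu([b])+2\rho^\vee$ \cite[Theorem C]{Sad23};
\item $\mu$ is $2$-regular, a stronger condition than regularity, and $\mu\ge\nu([b])+\wt(w_0)$, where $\wt$ is the weight function of the quantum Bruhat graph \cite[Theorem 1.1(i)]{Sad24}.
\end{itemize}
Neither applies to a singular $\mu$, or even to the basic class for $\mu=\rho^\vee$.

The minuscule coweights arising from Shimura varieties are usually singular, and \eqref{HY} can fail for them \cite[Remark 6.2]{HY21}. For the supersingular locus $\CS_I$ of the Siegel modular variety of genus $g$ with Iwahori level structure, G\"ortz and Yu \cite[Theorem 1.1]{GY12} proved that $\dim\CS_I=g^2/2$ for even $g$. For odd $g$ they obtained
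\begin{equation}\label{GY}
\frac{g(g-1)}2\le\dim\CS_I\le\frac{(g+1)(g-1)}2 .
\end{equation}
As far as we know, the value for general odd $g$ has not been determined since.

\subsection{Main results}

\subsubsection{}
Let $\CK$ be Kostant's cascade of orthogonal roots, recalled in Section \ref{sec:cascade}. The sum of its coroots is $\wt(w_0)$, by \cite[Section 5]{Sad23}. Let $\gamma_0$ be the sum of the coroots of the \emph{non-simple} members of $\CK$, so that $\gamma_0\le\wt(w_0)\le2\rho^\vee$.

\begin{thmA}
Let $\mu$ be dominant and let $[b]\in B(G,\mu)$.
\begin{enumerate}
\item If $\mu-\gamma_0$ is dominant and $\mu\ge\nu([b])+\gamma_0$, then \eqref{HY} holds.
\item Suppose that $\bG$ has no factor of type $C_n$ with $n\ge3$ or of type $F_4$. If \eqref{HY} holds, then
\[
\<\rho,\mu-\nu([b])\>+\tfrac12\df(b)\ge\<\rho,\gamma_0\>.
\]
In particular, if $\mu-\gamma_0$ is dominant, then \eqref{HY} fails for every $[b]>[t^{\mu-\gamma_0}]$.
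\end{enumerate}
\end{thmA}

Dominance of $\mu-\gamma_0$ only asks that $\<\alpha,\mu\>\neq0$ for at most two specified simple roots $\alpha$ in each simple factor. In type $E_8$, for instance, the condition is $\<\alpha_4,\mu\>\ne0$. Thus part (1) contains both results quoted above. Its second hypothesis follows from the first when $b$ is basic, so \emph{\eqref{HY} holds for the basic class of every regular $\mu$}.

\subsubsection{}
For minuscule coweights the correction term is different.

\begin{thmB}
Let $\bG=\GL_n$ and $\mu=(1^{(a)},0^{(n-a)})$ with $1\le a\le n/2$. If $[b]\in B(G,\mu)$ is basic, then
\[
\dim X(\mu,b)=d_\mu(b)+\binom a2=\frac{(a-1)(n-1)+\gcd(a,n)-1}2 .
\]
\end{thmB}

Up to duality and central twists, this covers all noncentral minuscule coweights of $\GL_n$.

\subsubsection{}
Our last result shows that the lower bound in \eqref{GY} is always exact.

\begin{thmC}
Let $\bG=\GSp_{2g}$ and $\mu=(1^{(g)},0^{(g)})$. If $[b]\in B(G,\mu)$ is basic, then
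\[
\dim X(\mu,b)=d_\mu(b)+\lfloor g/2\rfloor^2=
\begin{cases}
g^2/2,&\text{if $g$ is even;}\\
g(g-1)/2,&\text{if $g$ is odd.}
\end{cases}
\]
Consequently $\dim\CS_I=g(g-1)/2$ for every odd $g$.
\end{thmC}

We do not obtain a formula for all pairs $(\mu,b)$; see Section \ref{sec:rest}.

\subsection{Strategy}
The upper bound in Theorem A comes from the virtual dimension and the reflection length, as in \cite{HY21}. For the lower bound we use an admissible element $zt^\lambda$ with $\lambda$ dominant. Such elements were studied by He \cite{He21}, and the idea of proving \eqref{HY} with an element in the antidominant chamber is due to Sadhukhan \cite{Sad24}. Our observation is that deleting the simple roots from the cascade costs no dimension, while it weakens both hypotheses. The dimension estimate is the purity argument of \cite{Vie13,MV20}, applied to the closure of a double coset.

For Theorems B and C the virtual dimension is too large. Instead we intersect $X(\mu,b)$ with Iwahori orbits and apply Lang's map, in the spirit of \cite{GHKR06}. We retain only the condition that $b\sigma$ preserves each lattice of the chain. For $\GL_n$ this condition is linear, and it leads to a count of inversions like the one for the affine Springer fibers of \cite{LS91}. For $\GSp_{2g}$ the linear equations give the upper bounds of G\"ortz and Yu. When $g$ is odd, the symplectic form imposes additional quadratic equations, and these close the gap in \eqref{GY}.

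\section{Preliminary}

\subsection{Notations}
Fix a split maximal torus $T$ and a Borel subgroup containing it. Let $\Phi\supset\Phi^+\supset\Delta$ be the sets of roots, positive roots and simple roots, labeled as in \cite{Bou}. Let $\rho$ and $\rho^\vee$ be the half sums of the positive roots and coroots, and let $\omega_i^\vee$ be the fundamental coweights. Let $W$ be the Weyl group and $w_0$ its longest element. For $x\in W$, the least number of reflections with product $x$ is $\ell_R(x)$.

In $\tW=X_*(T)\rtimes W$, the element $t^\lambda$ acts as translation by $\lambda$. The base alcove is $\mathbf a=\{v:0<\<\alpha,v\><1\text{ for all }\alpha\in\Phi^+\}$. Thus $\ell(xt^\lambda)=\ell(x)+\<2\rho,\lambda\>$ for $x\in W$ and dominant $\lambda$. We have $\Adm(\mu)=\{w:w\le t^{x\mu}\text{ for some }x\in W\}$.

Write $w\in\tW$ as $ut^\lambda v$, with $u,v\in W$, $\lambda$ dominant and $t^\lambda v$ minimal in $Wt^\lambda v$. We put $\eta(w)=vu$. This element is conjugate to the image of $w$ in $W$.

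The dimension of $X_w(b)$ is computed by Deligne--Lusztig reduction inside $\tW$, so it does not depend on $F$; see \cite[Theorem 6.1]{He14} and \cite[Section 3]{He21}. From now on we take $F=\mathbb F_q((\varpi))$, of large odd characteristic, and put $\Bbbk=\overline{\mathbb F}_q$. Codimensions in double cosets and in their closures are measured modulo a sufficiently small congruence subgroup of $I$.

\subsection{The $\sigma$-conjugacy classes}
A $\sigma$-conjugacy class $[b]$ is determined by its Kottwitz point and its dominant Newton point $\nu([b])$. We write $[b]\le[b']$ if the Kottwitz points agree and $\nu([b])\le\nu([b'])$ in the dominance order. Put $B(G,\mu)=\{[b]:[b]\le[t^\mu]\}$. The defect $\df(b)$ is the $F$-rank of $\bG$ minus that of the $\sigma$-centralizer of $b$. By \cite[Theorem 7.4]{Cha00} (see \cite{Vie20} for this form), every maximal chain from $[b]$ up to $[b']$ has length
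\begin{equation}\label{chai}
\len([b],[b'])=\<\rho,\nu([b'])-\nu([b])\>+\tfrac12\big(\df(b)-\df(b')\big).
\end{equation}

We will use the following results.
\begin{itemize}
\item[(F1)] $X(\mu,b)\neq\emptyset$ if and only if $[b]\in B(G,\mu)$ \cite[Theorem A]{He16}.
\item[(F2)] For $x\in W$ and $\lambda$ dominant, every class meeting $\overline{Ixt^\lambda I}$ lies in $B(G,\lambda)$. This is Mazur's inequality \cite{RR96}.
\item[(F3)] $\dim X_w(b)\le d_w(b):=\frac12\big(\ell(w)+\ell(\eta(w))-\df(b)\big)-\<\rho,\nu([b])\>$ \cite[Corollary 10.4]{He14}.
\item[(F4)] If $X_w(b)\ne\emptyset$, then $\dim X_w(b)=\ell(w)-\<2\rho,\nu([b])\>-\codim_{IwI}([b]\cap IwI)$ \cite[Corollary 3.12]{MV20}.
\item[(F5)] In a family of elements of the loop group over an irreducible variety, the class can only decrease under specialization \cite{RR96}. The locus where it differs from the generic class is empty or of pure codimension one \cite{HV11,Vie13}.
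\end{itemize}

\subsection{A lower bound from purity}

\begin{lemma}\label{purity}
Suppose that every class meeting $\overline{IwI}$ is at most $[b']$, and that $[b]$ meets $\overline{IwI}$. Then there is $w'\le w$ with
\[
\dim X_{w'}(b)\ge\ell(w)-\<2\rho,\nu([b])\>-\len([b],[b']).
\]
\end{lemma}

\begin{proof}
Fix a point $h\in[b]$ of $Y_0=\overline{IwI}$. Given an irreducible closed subset $Y_j\ni h$ whose generic class is not $[b]$, let $Y_{j+1}$ be an irreducible component through $h$ of its non-generic locus. By (F5), it has codimension one in $Y_j$. Its generic class is strictly smaller, and is still at least $[b]$.

After $j\le\len([b],[b'])$ steps we therefore reach a subset $Y_j$ with generic class $[b]$. Its generic point lies in $Iw'I$ for some $w'\le w$. Then $[b]\cap Iw'I$ has codimension at most $j-\ell(w)+\ell(w')$ in $Iw'I$, and (F4) gives the claim.
\end{proof}

\section{Dimension formula for $X(\mu,b)$}

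\subsection{The cascade}\label{sec:cascade}
If $\Phi$ is irreducible with highest root $\theta$, its cascade consists of $\theta$ and the cascade of $\Phi'=\{\alpha\in\Phi:\<\alpha,\theta^\vee\>=0\}$. In general, $\CK$ is the union of the cascades of the irreducible components. Its members are pairwise orthogonal. Put $r=|\CK|$ and $r_0=|\CK\cap\Delta|$. The next lemma is well known.

\begin{lemma}\label{cascade}
We have $w_0=\prod_{\beta\in\CK}s_\beta$, $\ell_R(w_0)=r$ and $\<\rho,\gamma_0\>=\frac12(\ell(w_0)+r)-r_0$.
\end{lemma}

\begin{proof}
We may assume that $\Phi$ is irreducible. Then $\Phi'$ is a standard parabolic subsystem, and $\<\alpha,\theta^\vee\>=1$ for every $\alpha\ne\theta$ in $\Phi^+\setminus\Phi'$. So $s_\theta$ fixes $\Phi'$ and makes $\Phi^+\setminus\Phi'$ negative. If $w_0'$ is the longest element for $\Phi'$, we get $w_0=s_\theta w_0'$ and $\<2\rho,\theta^\vee\>=\ell(w_0)-\ell(w_0')+1$.

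Induction gives the product formula, as well as $\sum_{\beta\in\CK}\<2\rho,\beta^\vee\>=\ell(w_0)+r$. The latter yields the value of $\<\rho,\gamma_0\>$. Finally, $1-w_0$ has rank $r$, so $w_0$ is not a product of fewer than $r$ reflections.
\end{proof}

Running the recursion in each type gives the following table. In type $A_{2k-1}$ we read $\omega_0^\vee=\omega^\vee_{2k}=0$.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c||c|c|c|}
\hline
Type&$\gamma_0$&$r_0$&Type&$\gamma_0$&$r_0$\\
\hline
$A_{2k}$&$\omega_k^\vee+\omega_{k+1}^\vee$&$0$&$E_6$&$\omega_3^\vee+\omega_5^\vee-\omega_2^\vee$&$1$\\
$A_{2k-1}$&$\omega_{k-1}^\vee+\omega_{k+1}^\vee$&$1$&$E_7$&$\omega_4^\vee-\omega_1^\vee$&$4$\\
$B_n$&$\omega^\vee_{2\lfloor n/2\rfloor}$&$\lceil n/2\rceil$&$E_8$&$\omega_4^\vee-\omega_1^\vee-\omega_8^\vee$&$4$\\
$C_n$&$\omega_{n-1}^\vee$&$1$&$F_4$&$\omega_3^\vee-\omega_1^\vee$&$1$\\
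$D_{2k}$&$\omega_{2k-2}^\vee$&$k+1$&$G_2$&$\omega_2^\vee$&$1$\\
$D_{2k+1}$&$\omega_{2k}^\vee+\omega_{2k+1}^\vee$&$k$&&&\\
\hline
\end{tabular}
\end{center}
In particular, $\mu-\gamma_0$ is dominant whenever $\mu$ is dominant regular. Comparing the table with the Dynkin diagrams, we also see that

\smallskip
(a) outside types $C_n$ ($n\ge3$) and $F_4$, a set of pairwise orthogonal simple roots fixed by $-w_0$ has at most $r_0$ elements.

\subsection{The upper bound}

\begin{proposition}\label{upper}
Let $w\in\Adm(\mu)$. Then $d_w(b)\le d_\mu(b)+\frac12(\ell(w_0)-r)$. If equality holds and $\bG$ is as in Theorem A(2), then $\ell(w)\le\<2\rho,\mu\>-r+r_0$.
\end{proposition}

\begin{proof}
Put $d=\<2\rho,\mu\>-\ell(w)$ and $c=\ell(w_0)-\ell(\eta(w))$, so that
\[
d_w(b)=d_\mu(b)+\tfrac12(\ell(w_0)-c-d).
\]
A chain of $d$ Bruhat covers joins $w$ to a translation. Hence the image of $w$ in $W$ is a product of $d$ reflections, and so is $\eta(w)$. Moreover, $\eta(w)^{-1}w_0$ is a product of $c$ simple reflections. Thus $w_0=s_{\beta_1}\cdots s_{\beta_{c+d}}$, where $c$ of the roots are simple. It follows that $c+d\ge r$, which is the first claim.

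Suppose that $c+d=r$. The image of $1-w_0$ has dimension $r$ and lies in the span of the $\beta_i$. So the $\beta_i$ are linearly independent, and $w_0\beta_i=-\beta_i$. In particular, $s_{\beta_1}\cdots s_{\beta_{r-1}}$ fixes $\beta_r$. A product of reflections in linearly independent roots fixes only vectors orthogonal to all those roots. Hence $\beta_r$ is orthogonal to $\beta_1,\dots,\beta_{r-1}$. Repeating this with $s_{\beta_1}\cdots s_{\beta_{r-1}}$, we find that all the $\beta_i$ are pairwise orthogonal. Now (a) gives $c\le r_0$, that is, $d\ge r-r_0$.
\end{proof}

\subsection{The lower bound}

\begin{proposition}\label{lower}
Let $\CB$ be a set of pairwise orthogonal positive roots. Put $z=\prod_{\beta\in\CB}s_\beta$ and $\gamma=\sum_{\beta\in\CB}\beta^\vee$. Suppose that $\mu$ and $\lambda=\mu-\gamma$ are dominant and that $[b]\in B(G,\lambda)$. Then
\[
\dim X(\mu,b)\ge d_\mu(b)+\ell(z)-\<\rho,\gamma\>.
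\]
\end{proposition}

\begin{proof}
Let $w=zt^\lambda$. We first show that $w\le t^\mu$. For $\beta\in\CB$, let $r_\beta=t^{\beta^\vee}s_\beta$ be the reflection in the hyperplane $\beta=1$. These reflections commute and have product $zt^{-\gamma}$, so $w=(\prod_\beta r_\beta)t^\mu$.

Since $\<\beta,\mu\>=\<\beta,\lambda\>+2\ge2$, the hyperplane $\beta=1$ separates $\mathbf a$ from $t^\mu\mathbf a$. The other reflections $r_{\beta'}$ preserve the function $\beta$. So this hyperplane also separates $\mathbf a$ from the image of $t^\mu\mathbf a$ under any product of them. Applying the $r_\beta$ one at a time thus gives a descending Bruhat chain from $t^\mu$ to $w$.

Next we show that $[b]$ meets $\overline{IwI}$. By (F1), it meets $\overline{It^{x\lambda}I}$ for some $x\in W$, which we choose of minimal length. The factorizations $t^{x\lambda}=x\cdot(t^\lambda x^{-1})$ and $t^\lambda=(t^\lambda x^{-1})\cdot x$ are length additive. So $[b]$ contains a product $h_1h_2$ with $h_1\in\overline{IxI}$ and $h_2\in\overline{It^\lambda x^{-1}I}$. It then contains $h_2\sigma(h_1)\in\overline{It^\lambda I}\subset\overline{IwI}$.

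By (F2), Lemma \ref{purity} applies with $[b']=[t^\lambda]$. Together with \eqref{chai}, it gives
\[
\dim X(\mu,b)\ge\ell(z)+\<2\rho,\lambda-\nu([b])\>-\<\rho,\lambda-\nu([b])\>-\tfrac12\df(b)=d_\mu(b)+\ell(z)-\<\rho,\gamma\>.\qedhere
\]
\end{proof}

\subsection{Finishing the proof}
\begin{proof}[Proof of Theorem A]
(1) The inequality $\le$ in \eqref{HY} follows from (F3) and Proposition \ref{upper}. For the other one, apply Proposition \ref{lower} to $\CB=\CK\setminus\Delta$. Here $z$ is $w_0$ times a product of $r_0$ distinct simple reflections, so $\ell(z)=\ell(w_0)-r_0$. Lemma \ref{cascade} gives $\ell(z)-\<\rho,\gamma_0\>=\frac12(\ell(w_0)-r)$, as required.

(2) Choose $w\in\Adm(\mu)$ with $\dim X_w(b)=d_\mu(b)+\frac12(\ell(w_0)-r)$. By (F3), equality holds in Proposition \ref{upper}. Hence (F4) gives
\[
d_\mu(b)+\tfrac12(\ell(w_0)-r)\le\ell(w)-\<2\rho,\nu([b])\>\le\<2\rho,\mu-\nu([b])\>-r+r_0.
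\]
By Lemma \ref{cascade}, this rearranges to the stated inequality. Its left side is $\len([b],[t^\mu])$. If $\mu-\gamma_0$ is dominant, its right side is $\len([t^{\mu-\gamma_0}],[t^\mu])$. The last assertion follows.
\end{proof}

\section{Intersections with Iwahori orbits}\label{sec:orbits}

In this section we treat Theorems B and C together. In the first case put $\bH=\GL_n$. In the second put $\bH=\Sp_{2g}$, $n=2g$ and $a=g$.

\subsection{Lattice chains}
Let $e_1,\dots,e_n$ be the standard basis of $V=\breve F^n$, and define $e_i$ for all $i\in\BZ$ by $e_{i+n}=\varpi e_i$. Let $\Lambda_i$ be the lattice generated by the $e_j$ with $j\ge i$. For an endomorphism $h$ of $V$ we write
\[
he_i=\sum_j h_{i,j}\,e_j,\qquad h_{i,j}=h_{i+n,j+n}\in\Bbbk .
\]
Accordingly, \emph{pairs $(i,j)$ are always counted modulo translation by $(n,n)$}. Let
\[
\fI=\{h:h\Lambda_i\subset\Lambda_i\text{ for all }i\}=\{h:h_{i,j}=0\text{ for }j<i\}.
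\]

In the symplectic case we use the form $\psi$ with $\psi(e_i,e_{2g+1-i})=(-1)^i$ for $1\le i\le 2g$, all other pairs of basis vectors being orthogonal. Put $i^*=1-i$, and let $\bar\psi$ be the coefficient of $\varpi^{-1}$ in $\psi$. Then for all $i,j\in\BZ$,
\begin{equation}\label{form}
\bar\psi(e_i,e_{j^*})=(-1)^i\delta_{i,j}.
\end{equation}

We take $I=\breve G\cap\fI^\times$ and $I_H=I\cap\bH(\breve F)$. An element $w\in\tW$ is a permutation of $\BZ$ with $w(i+n)=w(i)+n$, represented by a matrix $e_i\mapsto\pm e_{w(i)}$. Let $\tW_H\subset\tW$ be the Iwahori--Weyl group of $\bH$. For $\Sp_{2g}$, it consists of the permutations with $w(i^*)=w(i)^*$.

Define $\tau e_i=e_{i+a}$. This is a $\sigma$-fixed element of $\breve G$ of length zero, and it represents the basic class in $B(G,\mu)$. By \cite[Theorems 3.5 and 4.5]{KR00}, an element $w\in\tW$ with the same Kottwitz point as $\tau$ satisfies
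\begin{equation}\label{KR}
w\in\Adm(\mu)\iff i\le w(i)\le i+n\text{ for all }i .
\end{equation}
The condition on the right says that $w$ and $\varpi w^{-1}$ lie in $\fI$.

Left multiplication by $\tau$ preserves $X(\mu,\tau)$, and $\tW=\tau^{\BZ}\tW_H$. Therefore $\dim X(\mu,\tau)$ is the maximum of the dimensions of the sets
\[
X^y=X(\mu,\tau)\cap IyI/I,\qquad y\in\tW_H .
\]

\subsection{A bound for each orbit}
Fix $y\in\tW_H$. Define a second total order on $\BZ$ by declaring $i\prec j$ if $y^{-1}(i)<y^{-1}(j)$. It is invariant under translation by $n$, and $i\prec i+n$. Put
\[
\CI=\{(i,j):i<j,\ j\prec i\},\qquad\CS=\{(i,j):i<j,\ j\prec i-a\}.
\]

Choose $M$ so large that $1+\varpi^M\fI\subset y\fI^\times y^{-1}$, and that $j-i<nM$ for all $(i,j)\in\CI$. Let $\bar I$ be the image of $I_H$ in $(\fI/\varpi^M\fI)^\times$. It is a connected algebraic group over $\Bbbk$.

\begin{proposition}\label{orbit}
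Suppose that $X^y\neq\emptyset$. Then
\begin{equation}\label{stable}
i\prec i+a\quad\text{for all }i\in\BZ,
\end{equation}
so that $\CS\subset\CI$. Moreover, $\dim X^y\le\ell(y)-\codim_{\bar I}Z$, where
\[
Z=\{u\in\bar I:u_{i,j}=0\text{ for all }(i,j)\in\CS\}.
\]
\end{proposition}

\begin{proof}
Every point of $IyI/I$ has the form $xyI$ with $x\in I_H$. Put $u=L(x):=x^{-1}\tau\sigma(x)\tau^{-1}\in I_H$. If $xyI\in X^y$, then $y^{-1}u\tau y\in\fI$ by \eqref{KR}. Now $y\fI y^{-1}$ consists of the $h$ with $h_{i,j}=0$ for $j\prec i$, and $(u\tau)_{i-a,j}=u_{i,j}$. Hence $u_{i,j}=0$ whenever $j\prec i-a$. Since $u_{i,i}\ne0$, this proves \eqref{stable}. It also shows that $u$ maps into $Z$.

The orbit map $\bar I\to IyI/I$ is surjective with fibers of constant dimension, so the preimage of $X^y$ has codimension $\ell(y)-\dim X^y$. That preimage lies in $L^{-1}(Z)$. The nonempty fibers of $L:\bar I\to\bar I$ are cosets of the group fixed by $\operatorname{Ad}(\tau)\circ\sigma$. This group is finite, because $(\operatorname{Ad}(\tau)\circ\sigma)^n=\sigma^n$. So $\dim L^{-1}(Z)\le\dim Z$, and the bound follows.
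\end{proof}

\section{The basic class for $\GL_n$}

We now prove Theorem B. Put $c=\gcd(a,n)$. Then $\df(\tau)=n-c$ and $d_\mu(\tau)=\frac12(a(n-a)-n+c)$, so the two expressions in the theorem agree.

\subsection{The upper bound}
Suppose that $X^y\ne\emptyset$. Here $\ell(y)=|\CI|$ and $\codim Z=|\CS|$. The map $(i,j)\mapsto(i-a,j)$ identifies $\CS$ with the set of pairs in $\CI$ whose difference exceeds $a$. By \eqref{stable}, no pair in $\CI$ has difference $a$. So Proposition \ref{orbit} gives
\[
\dim X^y\le\sum_{k=1}^{a-1}|D_k|,\qquad\text{where }D_k=\{i\in\BZ/n:i+k\prec i\}.
\]

\begin{lemma}
For $0<k<a$ we have $|D_k|+|D_{a-k}|\le n$. If $c$ divides $k$, then $|D_k|+|D_{a-k}|\le n-c$.
\end{lemma}

\begin{proof}
If $i\in D_k$ and $i+k\in D_{a-k}$, then $i+a\prec i$, contrary to \eqref{stable}. So $D_k$ and $D_{a-k}-k$ are disjoint, which proves the first claim.

Let $c$ divide $k$. It suffices to show that these two sets cover no residue class $C\subset\BZ/n$ modulo $c$. Suppose that they cover $C$. If $i\in C\setminus D_k$, then $i+k\in D_{a-k}$. Disjointness, with $k$ and $a-k$ exchanged, gives $i+a\notin D_k$. So $C\setminus D_k$ is stable under adding $a$, and it is therefore empty or all of $C$.

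It follows that $C\subset D_{k'}$ for $k'=k$ or $k'=a-k$. For $i\in C$ we then have $i\succ i+k'\succ\cdots\succ i+nk'$, which is impossible.
\end{proof}

Summing over $k$, we obtain
\[
2\dim X^y\le n(a-1)-c\,(a/c-1)=(a-1)(n-1)+c-1 .
\]

\subsection{The lower bound}
Define $w\in\tW$ by
\[
w(i)=
\begin{cases}
2a+1-i,&\text{if }1\le i\le a;\\
n+2a+1-i,&\text{if }a<i\le2a;\\
i,&\text{if }2a<i\le n.
\end{cases}
\]
By \eqref{KR} we have $w\in\Adm(\mu)$, and so $\tau\le w$. The inversions of $w$ are the pairs inside $[1,a]$, the pairs inside $[a+1,2a]$, and the pairs in $[a+1,2a]\times[2a+1,n]$. Hence $\ell(w)=a(n-a-1)$.

The element $h=w$ satisfies
\[
h\in\fI,\qquad\varpi h^{-1}\Lambda_1\subset\Lambda_{a+1},\qquad\varpi h^{-1}\Lambda_{a+1}\subset\varpi\Lambda_1 .
\]
These conditions are closed and $I$-bi-invariant, so they hold for all $h\in\overline{IwI}$. The first shows that the slopes of $h\sigma$ are nonnegative. The other two show that the square of $\varpi(h\sigma)^{-1}$ maps $\Lambda_1$ into $\varpi\Lambda_1$, so the slopes of $h\sigma$ are at most $\frac12$.

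Thus $[h]\le[b']$, where $\nu([b'])=((\frac12)^{(2a)},0^{(n-2a)})$. We have $\<\rho,\nu([b'])\>=\frac12a(n-2a)$ and $\df(b')=a$. Lemma \ref{purity} and \eqref{chai} now give
\[
\dim X(\mu,\tau)\ge a(n-a-1)-\frac{a(n-2a)+n-c-a}2=\frac{(a-1)(n-1)+c-1}2 .
\]
This proves Theorem B.\qed

\section{The supersingular locus}

Let $\bG=\GSp_{2g}$. We keep the notation of Section \ref{sec:orbits} and fix $y\in\tW_H$ with $X^y\neq\emptyset$.

\subsection{The linear equations}
The involution $i\mapsto i^*$ reverses both $<$ and $\prec$. It acts on pairs by $(i,j)^*=(j^*,i^*)$, and it fixes $(i,j)$ exactly when $j\equiv i^*\pmod{2g}$. Its orbits on $\CI$ correspond to the positive affine roots of $\Sp_{2g}$ that $y^{-1}$ makes negative. So $\ell(y)=|\CI/*|$.

By \eqref{form}, the Lie algebra $\mathfrak h$ of $\bar I$ is cut out in $\fI/\varpi^M\fI$ by the equations
\[
(-1)^j\xi_{i,j}+(-1)^i\xi_{j^*,i^*}=0 .
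\]
The equation is vacuous for a fixed pair. So each orbit of $*$ on $\CI$ gives one independent coordinate on $\mathfrak h$. Let
\[
\mathfrak z=\{\xi\in\mathfrak h:\xi_{i,j}=0\text{ for all }(i,j)\in\CS\}.
\]
Its codimension is $|(\CS\cup\CS^*)/*|$, and $\CS^*=\{(i,j):i<j,\ j+g\prec i\}$. Therefore
\begin{equation}\label{linear}
\ell(y)-\codim_{\mathfrak h}\mathfrak z=|\CT/*|,
\end{equation}
where
\[
\CT=\CI\setminus(\CS\cup\CS^*)=\{(i,j):i<j,\ \ i-g\prec j\prec i\prec j+g\}.
\]

We call a residue class modulo $g$ a \emph{strand}. By \eqref{stable}, the orders $<$ and $\prec$ agree on each strand. So the entries of a pair in $\CI$ lie in different strands. For strands $A\ne B$, let $\CI(A,B)$ and $\CT(A,B)$ be the sets of pairs $(i,j)$ in $\CI$ and in $\CT$ with $i\in A$ and $j\in B$.

\begin{lemma}\label{strands}
Let $A\neq B$ be strands.
\begin{enumerate}
\item One of $\CI(A,B)$ and $\CI(B,A)$ is empty.
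\item Either entry of a pair in $\CT(A,B)$ determines the other. In particular, $|\CT(A,B)|\le2$.
\item If $|\CT(A,B)|=2$, then translation by $g$ preserves the order $\prec$ on $A\cup B$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) List $A\cup B$ as $\cdots<x_0<x_1<\cdots$, with $x_p\in A$ for even $p$. Then $x_p\prec x_{p+2}=x_p+g$. Call $p$ a descent if $x_{p+1}\prec x_p$; this depends only on $p$ modulo $4$. A pair in $\CI(A,B)$ yields an even descent, and a pair in $\CI(B,A)$ yields an odd one. Every even residue modulo $4$ is adjacent to every odd one. So if both sets were nonempty, there would be two consecutive descents, contradicting $x_p\prec x_{p+2}$.

(2) The condition $j\prec i\prec j+g$ determines $j\in B$ from $i$, and $i-g\prec j\prec i$ determines $i\in A$ from $j$. A strand consists of two classes modulo $2g$.

(3) By (2), every $i\in A$ is the first entry of a pair in $\CT(A,B)$. So each $\prec$-interval between $i-g$ and $i$ contains an element of $B$. The $\prec$-interval between $i-2g$ and $i$ contains exactly two elements of $B$. Hence $A$ and $B$ alternate in the order $\prec$, and translation by $g$ moves every element of $A\cup B$ two places forward.
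\end{proof}

Thus each of the $\binom g2$ unordered pairs of strands carries at most two elements of $\CT$.

If $g$ is even, then $*$ fixes no strand, and it fixes exactly the $g/2$ unordered pairs $\{A,A^*\}$. Hence
\begin{equation}\label{even}
|\CT/*|\le\Big(\binom g2-\frac g2\Big)+2\cdot\frac g2=\frac{g^2}2 .
\end{equation}

Let $g=2m+1$ be odd. Then $*$ fixes exactly one strand $O$, and the other strands form $m$ pairs $\{A,A^*\}$. For each of these, the three unordered pairs $\{A,A^*\}$, $\{A,O\}$ and $\{A^*,O\}$ together carry at most four orbits of $*$ on $\CT$. We call $\{A,A^*\}$ \emph{critical} if they carry exactly four. Let $m'$ be the number of critical pairs. The remaining $\binom g2-3m$ unordered pairs of strands are permuted freely by $*$, so
\begin{equation}\label{odd}
|\CT/*|\le\Big(\binom g2-3m\Big)+3m+m'=\binom g2+m' .
\end{equation}
For even $g$ we put $m'=0$.

\subsection{The quadratic equations}

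\begin{proposition}\label{quadrics}
We have $\codim_{\bar I}Z\ge\codim_{\mathfrak h}\mathfrak z+m'$.
\end{proposition}

\begin{proof}
We proceed in three steps.

\subsubsection{One quadric for each critical pair}
Let $\{A,A^*\}$ be critical. By Lemma \ref{strands}(1) we may name its members so that $|\CT(A,O)|=2$. Moreover, $\{A,A^*\}$ carries two elements of $\CT$, and both are fixed by $*$.

Choose $(i,l)\in\CT(A,O)$. The integers $l$ and $l^*$ have opposite parity, so they represent the two classes modulo $2g$ in $O$. By Lemma \ref{strands}(2), the other element of $\CT(A,O)$ is $(j^*,l^*)$ for some $j\in A^*$ with $j^*\not\equiv i\pmod{2g}$.

Then $(l,j)\in\CT$, so $i<l<j$ and $j\prec l\prec i$. Thus $(i,j)\in\CI(A,A^*)$. This pair is not fixed by $*$, so it does not lie in $\CT$. In other words,
\[
j\prec i-g\qquad\text{or}\qquad j+g\prec i .
\]
By Lemma \ref{strands}(3), applied to the strands $A$ and $A^*$, these two conditions are equivalent. So both $(i,j)$ and $(j^*,i^*)$ lie in $\CS$.

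For $u\in I_H$, equation \eqref{form} gives
\[
0=\bar\psi(e_i,e_{j^*})=\bar\psi(ue_i,ue_{j^*})=\sum_{p=i}^{j}(-1)^p\,u_{i,p}\,u_{j^*,p^*}.
\]
The terms with $p=i$ and $p=j$ contain the factors $u_{j^*,i^*}$ and $u_{i,j}$, which vanish on $Z$. Hence
\[
Q_A(u)=\sum_{i<p<j}(-1)^p\,u_{i,p}\,u_{j^*,p^*}
\]
vanishes on $Z$. It is a quadratic form in the off-diagonal entries.

\subsubsection{Passing to the tangent cone}
The set $Z$ is stable under left multiplication by the diagonal torus of $\Sp_{2g}(\Bbbk)$. It is also stable under the action of $s\in\Bbbk^\times$ by $u_{i,j}\mapsto s^{j-i}u_{i,j}$. This action preserves $\bar I$, since it is conjugation by the $\Bbbk$-linear map $e_i\mapsto s^ie_i$, which rescales $\bar\psi$ and $\varpi$. As $s\to0$, it contracts $u$ to its diagonal part.

Both groups are connected, so every irreducible component of $Z$ contains $1$. Hence $\dim Z$ is the dimension of the tangent cone of $Z$ at $1$. The equations found so far are homogeneous in the entries of $u-1$. So the tangent cone lies in
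\[
\mathfrak c=\{\xi\in\mathfrak z:Q_A(\xi)=0\text{ for every critical }\{A,A^*\}\}.
\]

\subsubsection{Independence of the quadrics}
For $x=(x_A)\in\Bbbk^{m'}$, define $\xi(x)\in\mathfrak h$ as follows. For each critical pair, it has the entry $x_A$ at both elements of $\CT(A,O)$, and the entries $\pm x_A$ required by the equations of $\mathfrak h$ at their images in $\CT(O,A^*)$. All other entries are zero. These elements form a linear subspace of $\mathfrak z$ of dimension $m'$.

Take $i,l,j$ as in the first step. The only entry $\xi(x)_{i,p}$ that can be nonzero has $p=l$. Hence
\[
Q_A(\xi(x))=(-1)^l\,\xi(x)_{i,l}\,\xi(x)_{j^*,l^*}=(-1)^lx_A^2 .
\]
So the closed cone $\mathfrak c$ meets this subspace only at the origin. Therefore $\dim Z\le\dim\mathfrak c\le\dim\mathfrak z-m'$.
\end{proof}

\subsection{Finishing the proof}
\begin{proof}[Proof of Theorem C]
Propositions \ref{orbit} and \ref{quadrics}, together with \eqref{linear}, give $\dim X^y\le|\CT/*|-m'$. By \eqref{even} and \eqref{odd}, this is at most $g^2/2$ for even $g$ and at most $\binom g2$ for odd $g$.

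The matching lower bounds come from the flag varieties found in \cite{GY12}, which we recall. Let $k=1$ if $g$ is odd and $k=1+g/2$ if $g$ is even. Let $P\supset I_H$ be the stabilizer in $\Sp_{2g}(\breve F)$ of the self-dual chain $(\Lambda_{k+gp})_{p\in\BZ}$. For $x\in P$, put $h=x^{-1}\tau\sigma(x)$. Both $h$ and $\varpi h^{-1}$ map each lattice of this chain onto the next, so both lie in $\fI$. By \eqref{KR}, we get $P/I_H\subset X(\mu,\tau)$.

The reductive quotient of $P$ is $\GL_g$ for odd $g$ and $\Sp_g\times\Sp_g$ for even $g$. So $P/I_H$ has dimension $\binom g2$ or $g^2/2$, respectively. Since $d_\mu(\tau)=\lfloor g^2/4\rfloor$, this proves the formula.

Finally, take $F=\mathbb Q_p$. By \cite[Theorem 6.30]{RZ96}, the locus $\CS_I$ has the same dimension as the reduced Rapoport--Zink space that uniformizes it. Dieudonn\'e theory identifies the perfection of that space with $X(\mu,b)$, as in \cite[Proposition 3.11]{Zhu17}. Hence $\dim\CS_I=\dim X(\mu,b)$.
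\end{proof}

\section{A remark about the remaining cases}\label{sec:rest}

The hypothesis on $\mu$ in Theorem A(1) is not necessary. The same proof applies to any $\CB$ between $\CK\setminus\Delta$ and $\CK$, with $\gamma_0$ replaced by the sum of the coroots of $\CB$. For example, $\CB=\CK$ gives \eqref{HY} for the basic class when $\mu=2\omega_k^\vee$ in type $A_{2k-1}$.

For regular $\mu$, the classes not covered by Theorem A(1) are those with $\nu([b])\not\le\mu-\gamma_0$. For them, Proposition \ref{upper} gives an upper bound, and Proposition \ref{lower} gives a lower bound for each set $\CB$ satisfying its hypotheses. We do not know whether the best of these lower bounds is always exact. Nor do we know whether Theorem A(2) holds in types $C_n$ and $F_4$.

\end{document}
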